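\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}[rem]{Example}
\theoremstyle{plain}
\newtheorem{thm}[rem]{Theorem}
\newtheorem{prop}[rem]{Proposition}
\newtheorem{lem}[rem]{Lemma}
\newtheorem{cor}[rem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rma}{\textnormal{(a)\ }}
\newcommand{\rmb}{\textnormal{(b)\ }}
\newcommand{\rmc}{\textnormal{(c)\ }}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A characterization of sharp Gaussian bounds for\\ Schrödinger semigroups on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

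\begin{document}
\maketitle

\begin{abstract}
In 2022, P.~Holst and H.~Vogt proved a Gaussian upper bound with a polynomial correction factor for Schrödinger semigroups on the half-line, under a global Kato class condition. We determine all real locally integrable potentials $V$ for which this bound holds, and the correction factor can always be dropped. We also determine all $V$ for which the heat kernel is comparable to the free Dirichlet heat kernel: the equation $u''=Vu$ must have a solution that lies between two positive constants and has half a derivative in $L_2$, in the Besov sense. Under the Kato class condition we find the optimal constants in both bounds.
\end{abstract}

\section{Introduction}

This paper deals with the question of when the heat kernel of $\Delta-V$ on $(0,\infty)$, with Dirichlet boundary condition, obeys the same Gaussian estimates as that of $\Delta$. We give necessary and sufficient conditions, without any assumption on the sign, size or decay of~$V$.

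The semigroup $T$ generated by the Dirichlet Laplacian on $(0,\infty)$ has the kernel
\begin{equation}\label{free}
k_t(x,y)=(4\pi t)^{-1/2}e^{-(x-y)^2/4t}\bigl(1-e^{-xy/t}\bigr)
\asymp\Bigl(1\wedge\frac{xy}{t}\Bigr)t^{-1/2}e^{-(x-y)^2/4t}.
\end{equation}
In all that follows, $V\in L_{1,\mathrm{loc}}(0,\infty)$ is real-valued, and $k_t^V$ is the minimal heat kernel of $\Delta-V$; see Subsection~\ref{sec-prelim}. For $T$-admissible $V$ this is the kernel of the perturbed semigroup $T_V$. Holst and Vogt \cite[Thm.~1.1]{HoVo22} proved that $\int_0^\infty x|V(x)|\,dx\le\alpha<1$ implies
\begin{equation}\label{HV}
k_t^V(x,y)\le c\left(1\wedge\left(\frac{xy}{t}\Bigl(1+\frac{(x-y)^2}{4t}\Bigr)^{3\alpha/4}\right)\right)t^{-1/2}e^{-(x-y)^2/4t},
\end{equation}
and they asked whether the factor with exponent $3\alpha/4$ is needed. For $V\le0$ they showed that \eqref{HV} forces $\int_0^\infty x|V(x)|\,dx<\infty$.

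We have two main results. The first concerns the upper bound.

\begin{thm}\label{thm-upper}
The following are equivalent.

\rma There exists $c>0$ such that $k_t^V(x,y)\le c\,k_t(x,y)$ for all $t,x,y>0$.

\rmb There exists $c>0$ such that $k_t^V(x,x)\le c\,k_t(x,x)$ for all $t,x>0$.

\rmc There exist a positive solution $u$ of $u''=Vu$ on $(0,\infty)$ and $c>0$ such that
\begin{align}
u(x)u(y)\int_0^x\frac{dz}{u(z)^2}&\le cx &&(0<x\le y),\label{cond1}\\
u(x)^4\left(\int_a^x\frac{dz}{u(z)^2}\wedge\int_x^b\frac{dz}{u(z)^2}\right)&\le c\int_a^b u(z)^2\,dz &&(0<a<x<b).\label{cond2}
\end{align}
\end{thm}

Since (a) implies \eqref{HV} and \eqref{HV} implies (b), condition (c) also describes exactly the potentials for which \eqref{HV} holds. If $u(y)\le Mu(x)$ for all $x\le y$, then \eqref{cond1} and \eqref{cond2} hold with $c=M^4$. In particular, (c) is satisfied if some solution lies between two positive constants. The second main result shows that the matching lower bound needs regularity in addition.

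\begin{thm}\label{thm-two}
One has $k_t^V(x,y)\asymp k_t(x,y)$, uniformly in $t,x,y>0$, if and only if $u''=Vu$ has a solution $u$ on $(0,\infty)$ with
\begin{equation}\label{bounded}
0<\inf u\le\sup u<\infty
\end{equation}
and
\begin{equation}\label{besov}
\sup_{s>0}\frac1s\int_0^\infty|u(x+s)-u(x)|^2\,dx<\infty.
\end{equation}
\end{thm}

A solution satisfying \eqref{bounded} is unique up to a factor, because the second solution $u\int_1^x u^{-2}$ is unbounded. Condition \eqref{besov} says that the $\dot B^{1/2}_{2,\infty}$ seminorm of $u$ is finite. It does not follow from \eqref{bounded}, and it admits oscillating potentials that decay only like $x^{-\gamma}$, for any $\gamma>1/2$; see Example~\ref{examples}.

Under the hypothesis of \cite{HoVo22} we obtain the best possible form of \eqref{HV}.

\begin{thm}\label{thm-const}
Let $\alpha_\pm:=\int_0^\infty xV^\pm(x)\,dx\in[0,\infty]$.

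\rma For all $t,x,y>0$ one has
\[
e^{-2\alpha_+}\le\frac{k_t^V(x,y)}{k_t(x,y)}\le\frac1{(1-\alpha_-)^2}\,,
\]
the upper bound provided that $\alpha_-<1$. Neither constant can be improved, for any value of $\alpha_+<\infty$ or $\alpha_-<1$, respectively.

\rmb If $\alpha_-=1$, then $k^V_t/k_t$ is still uniformly bounded. For each $\alpha>1$ there exists $V\le0$ with $\alpha_-=\alpha$ for which it is unbounded.
\end{thm}

Let us relate these results to earlier work. On $\R^d$, sufficient conditions for comparability with the Gauss--Weierstrass kernel are due to Liskevich and Semenov \cite{LiSe98}, Zhang \cite{Zha03}, and Milman and Semenov \cite{MiSe03}. For potentials of the absorbing sign, necessary and sufficient conditions are given in \cite{Zha03,MiSe03} and by Bogdan, Dziuba\'nski and Szczypkowski \cite{BDS19}, who also point out the difficulty of the general case. Beceanu and Goldberg \cite{BeGo23} proved the upper bound on $\R^3$ for large potentials in a global Kato class, under spectral assumptions. All these works impose integral conditions on $|V|$ and thus do not see cancellation.

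Two parts of our statements can also be read off from known results. First, $k_t^V(x,y)/(4\pi xy)$ is a spherical mean of the heat kernel on $\R^3$ with the radial potential $V(|\cdot|)$, and the Newtonian potential of $V^\pm(|\cdot|)$ is bounded by $\alpha_\pm$. Hence Theorem~\ref{thm-const}(a) with unspecified constants, and with it the answer to the question of Holst and Vogt, follows from \cite{LiSe98,MiSe03}. Second, (b)$\Rightarrow$(a) in Theorem~\ref{thm-upper} can be derived from Sikora's estimate \cite[Thm.~4]{Sik04}, which uses on-diagonal information at the length scale $t/|x-y|$. We work at the same scale but give a different proof, which yields lower bounds too. To our knowledge, criterion (c), Theorem~\ref{thm-two} and the optimal constants are new.

\smallskip

The proofs are organized as follows. In Section~\ref{sec-green} we show that an on-diagonal bound makes the Green function decay at the exact free rate, also for complex spectral parameters. A saddle point argument then transfers upper and lower bounds from the Green function to the heat kernel. In Section~\ref{sec-zero} we express the Green function bounds in terms of $u$ and prove Theorems~\ref{thm-upper} and~\ref{thm-two}. Condition \eqref{besov} arises there from a Riccati equation, whose use is inspired by the entropy function in the Szeg\H{o} theorem of Bessonov and Denisov \cite{BeDe20}. Theorem~\ref{thm-const} is proved in Section~\ref{sec-const}. As in \cite{Sik04,BeGo23}, we represent the heat kernel by the wave propagator; from this we deduce a monotonicity property of the perturbation series.

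\medskip

\emph{Notation.} The symbol $\wedge$ denotes the minimum, and $V^\pm$ are the positive and negative parts of~$V$. The letters $c,C$ stand for positive constants that may change from line to line and do not depend on $t,x,y$ or on spectral parameters. We write $f\asymp g$ if $cg\le f\le Cg$. The norm and scalar product of $L_2(0,\infty)$ are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$. Solutions of differential equations have locally absolutely continuous derivatives, and square roots are principal values. Finally,
\begin{equation}\label{eta}
\eta_t(r):=\frac rt(4\pi t)^{-1/2}e^{-r^2/4t},\qquad\text{so that}\qquad
\int_0^\infty e^{-\lambda t}\eta_t(r)\,dt=e^{-r\sqrt\lambda}
\end{equation}
for $r>0$ and $\Rea\lambda>0$.

\section{Kernel estimates via estimates for the Green function}\label{sec-green}

The aim of this section is Theorem~\ref{transfer}, which reduces kernel estimates to an on-diagonal bound and to a bound for the Green function. Subsection~\ref{sec-prelim} collects standard facts, Subsection~\ref{sec-decay} contains the decay estimate, and in Subsection~\ref{sec-saddle} we invert the Laplace transform.

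\subsection{Heat kernels and Green functions}\label{sec-prelim}

For $I=(a,b)$ with $0<a<b<\infty$ let $H_I$ be the Dirichlet realization of $-\Delta+V$ on~$I$. Its heat kernel is continuous, positive and increasing in~$I$. We define $k_t^V(x,y)\in(0,\infty]$ as the supremum of these kernels over all~$I$. Then $k^V_t$ is symmetric and lower semicontinuous, and it satisfies the Chapman--Kolmogorov equation. The Feynman--Kac formula (see \cite{ChZh95}) gives
\begin{equation}\label{FK}
k_t^V(x,y)=k_t(x,y)\,\E^t_{x,y}\exp\Bigl(-\int_0^tV(X_s)\,ds\Bigr),
\end{equation}
where $X$ is the bridge of duration $t$ from $x$ to $y$ for the transition density~$k_t$. In particular, $k_t^V$ decreases when $V$ increases. If $V$ is $T$-admissible in the sense of \cite{HoVo22}, then truncating $V$ in \eqref{FK} and using dominated convergence shows that $k_t^V$ is the kernel of $T_V(t)$.

We put $G^V_\lambda(x,y):=\int_0^\infty e^{-\lambda t}k_t^V(x,y)\,dt$ and omit the superscript if $V=0$. For $0<x\le y$ and $\kappa>0$ one has $G_0(x,y)=x$ and
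\begin{equation}\label{freeG}
G_{\kappa^2}(x,y)=\frac{1-e^{-2\kappa x}}{2\kappa}\,e^{-\kappa(y-x)}\asymp(x\wedge\kappa^{-1})\,e^{-\kappa(y-x)}.
\end{equation}

Let $\cD$ be the space of $H^1$-functions with compact support in $(0,\infty)$, and let $\q(f):=\int(|f'|^2+V|f|^2)$ for $f\in\cD$. If $\q$ takes a negative value, then some $H_I$ has a negative eigenvalue, and $k_t^V(x,x)$ grows exponentially for $x\in I$. Therefore condition (b) of Theorem~\ref{thm-upper} implies $\q\ge0$. By Sturm's theory (see \cite[Ch.~XI]{Har64}), $\q\ge0$ if and only if $u''=Vu$ has a positive solution $u$. In this case
\begin{equation}\label{gsr}
\q(uv)=\int_0^\infty u^2|v'|^2\qquad(v\in\cD).
\end{equation}

For the rest of this section we assume $\q\ge0$ and fix such a solution~$u$. By \eqref{gsr} the form $\q$ is closable. We keep the symbol $\q$ for the closure, and denote by $\cQ$ its domain and by $H\ge0$ the associated operator. Formula \eqref{gsr} holds for all $uv\in\cQ$. Hence point evaluations are continuous on $\cQ$, and $\cQ$ is invariant under multiplication by bounded Lipschitz functions.

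As $I\uparrow(0,\infty)$, the resolvents and semigroups of $H_I$ converge strongly to those of~$H$ (see \cite{Sim78}). Applied to a fixed function they stay bounded in $\cQ$, so the convergence is also pointwise. This identifies $k_t^V$ and $G_\lambda^V$ with the heat kernel and the Green function of~$H$. More precisely, for $\Rea\lambda>0$ and $x>0$, the function $g=G^V_\lambda(\cdot,x)$ is the element of $\cQ$ satisfying $\q(g,f)+\lambda\langle g,f\rangle=\overline{f(x)}$ for all $f\in\cQ$. For $\lambda>0$ it follows that
\begin{gather}
G_\lambda^V(x,x)=\q(g)+\lambda\|g\|_2^2=\sup_{0\ne f\in\cD}\frac{|f(x)|^2}{\q(f)+\lambda\|f\|_2^2}\,,\label{var}\\
k_t^V(\cdot,x)=(H+\lambda)e^{-tH}g,\qquad k_{2t}^V(x,y)=\bigl\langle k_t^V(\cdot,x),k_t^V(\cdot,y)\bigr\rangle.\label{kg}
\end{gather}
In \eqref{var} one may replace $\cD$ by $\cQ$. By \eqref{kg}, $k_t^V(x,y)$ is finite and continuous in~$t$.

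Put $B(a,b):=\int_a^bu^{-2}$. For $a<x\le y<b$, the kernel of $H_{(a,b)}^{-1}$ at $(x,y)$ equals $u(x)u(y)B(a,x)B(y,b)/B(a,b)$. Letting $b\to\infty$ and $a\to0$ we obtain
\begin{equation}\label{G0}
G_0^V(x,y)\le u(x)u(y)B(0,x)\quad(x\le y),\qquad\text{with equality if }B(1,\infty)=\infty.
\end{equation}
One can always achieve $B(1,\infty)=\infty$: otherwise replace $u$ by the solution $uB(\cdot,\infty)$.

\subsection{Exponential decay of the Green function}\label{sec-decay}

The following lemma rests on an energy inequality of Saint-Venant type. Its point is that the rate of decay is exactly $\Rea\kappa$.

\begin{lem}\label{decay}
Let $\kappa\ne0$, $|\arg\kappa|<\pi/4$, $r:=1/|\kappa|$, $x>0$ and $g:=G^V_{\kappa^2}(\cdot,x)$. Then

\rma $\|g\|_2^2\le3\int_0^{x+r}|g|^2$,

\rmb $|g(y)|\le\sqrt6\,e^2\,|\kappa|\,G^V_{|\kappa|^2}(y,y)^{1/2}\,\|g\|_2\,e^{-(y-x)\Rea\kappa}$ for all $y\ge x+2r$.
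\end{lem}

\begin{proof}
Write $g=uv$ and put
\[
E(z):=\int_z^\infty u^2\bigl(|v'|^2+|\kappa|^2|v|^2\bigr)<\infty\qquad(z\ge x).
\]
On $(x,\infty)$ we have $(u^2v')'=\kappa^2u^2v$ and hence $(u^2v'\bar v)'=u^2(|v'|^2+\kappa^2|v|^2)$. The function $u^2v'\bar v$ and its derivative are integrable, so the function tends to $0$ at infinity. We integrate, multiply by $\bar\kappa$ and take real parts. This gives
\begin{equation}\label{energy}
(\Rea\kappa)E=-\Rea\bigl(\bar\kappa\,u^2v'\bar v\bigr)\le|\kappa|\,u^2|v||v'|\qquad\text{on }(x,\infty).
\end{equation}
The right-hand side is at most $-E'/2$. Therefore
\begin{equation}\label{E1}
E(z_2)\le e^{-2(z_2-z_1)\Rea\kappa}E(z_1)\qquad(x\le z_1\le z_2).
\end{equation}
Since $|\kappa|\le\sqrt2\Rea\kappa$, inequality \eqref{energy} also yields $E\le\sqrt2\,|g|\sqrt{-E'}$. If $E(x+r)>0$, then by the Cauchy--Schwarz inequality
\[
r^2\le2\int_x^{x+r}|g|^2\cdot\int_x^{x+r}\frac{-E'}{E^2}\le\frac2{E(x+r)}\int_x^{x+r}|g|^2 .
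\]
So in any case
\begin{equation}\label{E2}
E(x+r)\le2|\kappa|^2\int_x^{x+r}|g|^2 .
\end{equation}
As $\int_{x+r}^\infty|g|^2\le r^2E(x+r)$, this proves (a).

For (b), let $\chi$ be $0$ on $(0,y-r]$, $1$ on $[y,\infty)$ and affine in between. By \eqref{gsr} we have $\q(\chi g)+|\kappa|^2\|\chi g\|_2^2\le3E(y-r)$. Thus \eqref{var} gives $|g(y)|^2\le3\,G^V_{|\kappa|^2}(y,y)E(y-r)$. It remains to apply \eqref{E1} with $z_1=x+r$, $z_2=y-r$, and then \eqref{E2}.
\end{proof}

\subsection{From the Green function to the heat kernel}\label{sec-saddle}

In this subsection we assume condition (b) of Theorem~\ref{thm-upper}, that is,
\begin{equation}\label{diag}
k_t^V(x,x)\le Ct^{-1/2}(1\wedge x^2/t)\qquad(t,x>0).
\end{equation}
We first compute the heat kernel far from the diagonal, up to a small error.

\begin{prop}\label{saddle}
Let $t>0$ and $0<x<y$. Put $\rho:=y-x$, $\kappa:=\rho/2t$, $N:=\kappa\rho$ and $\ell:=x\wedge\kappa^{-1}$. If $N\ge4$, then $e^NG^V_{\kappa^2}(x,y)\le C\ell$ and
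\[
\left|\frac{k_t^V(x,y)}{\eta_t(\rho)}-e^NG_{\kappa^2}^V(x,y)\right|\le\frac{C\ell}{\sqrt N}\,.
\]
\end{prop}

\begin{proof}
(i) Let $\mu:=\Rea\lambda>0$. From \eqref{diag} we get $G^V_\mu(y,y)\le C\mu^{-1/2}$. By \eqref{kg}, \eqref{diag} and Minkowski's inequality,
\[
\|G_\lambda^V(\cdot,x)\|_2\le C\int_0^\infty e^{-\mu\tau}\bigl(\tau^{-1/4}\wedge x\tau^{-3/4}\bigr)\,d\tau\le C(x\wedge\mu^{-1/2})\mu^{-1/4}.
\]
The function $F(\zeta):=e^{N\sqrt\zeta}\,G^V_{\kappa^2\zeta}(x,y)$ is holomorphic for $\Rea\zeta>0$. If $\Rea\zeta\ge1/4$, then $\rho\ge4/\kappa\ge2/|\kappa\sqrt\zeta|$. So Lemma~\ref{decay}(b) applies with $\kappa\sqrt\zeta$ in place of $\kappa$, and we obtain
\[
|F(\zeta)|\le C\ell\,|\zeta|^{1/4}\qquad(\Rea\zeta\ge1/4).
\]
For $\zeta=1$ this is the first assertion. Moreover,
\begin{equation}\label{lip}
|F(1+is)-F(1)|\le C\ell\,|s|\qquad(s\in\R).
\end{equation}
Indeed, for $|s|\le1/2$ this follows from Cauchy's estimate on the disc $|\zeta-1|\le3/4$, and for $|s|>1/2$ directly from the bound on~$F$.

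(ii) By \eqref{eta}, the continuous function $\tau\mapsto k_\tau^V(x,y)-F(1)\eta_\tau(\rho)$ has the Laplace transform $(F(\zeta)-F(1))e^{-N\sqrt\zeta}$ at $\lambda=\kappa^2\zeta$. This transform is integrable along the line $\Rea\zeta=1$, so the inversion formula holds at $\tau=t$. Let $p:=\Rea\sqrt{1+is}$; then $s^2=4p^2(p^2-1)$. Using $\kappa^2t=N/2$ and \eqref{lip} we find
\begin{align*}
|k_t^V(x,y)-F(1)\eta_t(\rho)|
&\le C\ell\kappa^2e^{-N/2}\int_\R|s|\,e^{-N(p-1)}\,ds\\
&=C\ell\kappa^2e^{-N/2}\int_1^\infty(16p^3-8p)\,e^{-N(p-1)}\,dp
\le\frac{C\ell\kappa^2e^{-N/2}}{N}\,.
\end{align*}
Since $\eta_t(\rho)=\kappa^2\sqrt{2/(\pi N)}\,e^{-N/2}$, the second assertion follows.
\end{proof}

\begin{thm}\label{transfer}
Assume \eqref{diag}.

\rma Then $k_t^V(x,y)\le Ck_t(x,y)$ for all $t,x,y>0$.

\rmb If in addition $G_\lambda^V(x,y)\ge cG_\lambda(x,y)$ for all $\lambda,x,y>0$, then $k_t^V(x,y)\asymp k_t(x,y)$.
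\end{thm}

\begin{proof}
Let $x\le y$. We use the notation of Proposition~\ref{saddle} and begin with two consequences of \eqref{free}. The first is
\begin{equation}\label{far}
k_t(x,y)\asymp\ell\,\eta_t(\rho)\qquad(\rho^2\ge8t).
\end{equation}
To see this, note that $\ell\eta_t(\rho)=2(1\wedge\kappa x)(4\pi t)^{-1/2}e^{-\rho^2/4t}$ and $\kappa x\le xy/t$. If $\kappa x\le1$, then $x\le\rho$, hence $y\le2\rho$ and $xy/t\le4\kappa x$. The second consequence is that for each fixed $L>0$,
\begin{equation}\label{near}
k_t(x,y)\asymp t^{-1/2}\Bigl(1\wedge\frac x{\sqrt t}\Bigr)\Bigl(1\wedge\frac y{\sqrt t}\Bigr)\qquad(\rho^2\le Lt).
\end{equation}
This is clear for $x\ge\sqrt t$, and otherwise $y\le(1+\sqrt L)\sqrt t$.

(a) For $\rho^2\ge8t$ combine Proposition~\ref{saddle} and \eqref{far}. For $\rho^2\le8t$ use the inequality $k_t^V(x,y)^2\le k_t^V(x,x)k_t^V(y,y)$ together with \eqref{diag} and \eqref{near}.

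(b) By the assumption and \eqref{freeG} we have $e^NG^V_{\kappa^2}(x,y)\ge c\ell$. For large $N$ this dominates the error in Proposition~\ref{saddle}. By \eqref{far} there is thus $L\ge8$ such that $k_t^V(x,y)\ge ck_t(x,y)$ whenever $\rho^2\ge Lt$.

Now let $\rho^2\le Lt$ and $J:=[y+\sqrt{Lt},\,y+2\sqrt{Lt}]$. For $z\in J$ we have $z\ge\sqrt t$, and both $(z-x)^2$ and $(z-y)^2$ lie in $[Lt,9Lt]$. The case already treated and \eqref{near}, with $18L$ in place of $L$, yield
\[
k_t^V(x,y)\ge c\int_Jk_{t/2}(x,z)k_{t/2}(z,y)\,dz\ge ct^{-1/2}\Bigl(1\wedge\frac x{\sqrt t}\Bigr)\Bigl(1\wedge\frac y{\sqrt t}\Bigr)\ge ck_t(x,y).\qedhere
\]
\end{proof}

\section{Kernel estimates in terms of zero energy solutions}\label{sec-zero}

We now translate the hypotheses of Theorem~\ref{transfer} into conditions on a solution of $u''=Vu$. The upper bound is treated in Subsection~\ref{sec-upper}, and the two-sided estimate in Subsection~\ref{sec-riccati}.

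\subsection{The upper bound}\label{sec-upper}

The link between \eqref{cond2} and the Green function is the Agmon type inequality
\begin{equation}\label{agmon}
|f(x)|^4\le C\,\q(f)\,\|f\|_2^2\qquad(f\in\cD,\ x>0).
\end{equation}

\begin{lem}\label{lem-agmon}
Let $u$ be a positive solution of $u''=Vu$. Then \eqref{cond2} holds for some $c>0$ if and only if $G^V_\lambda(x,x)\le C\lambda^{-1/2}$ for all $\lambda,x>0$.
\end{lem}

\begin{proof}
By \eqref{var} and optimization in $\lambda$, the bound on $G_\lambda^V$ is equivalent to \eqref{agmon}.

Assume \eqref{agmon}, and let $0<a<x<b$. Define $v(z):=B(a,z)/B(a,x)$ on $[a,x]$, $v(z):=B(z,b)/B(x,b)$ on $[x,b]$, and $v:=0$ elsewhere. Then $f:=uv\in\cD$ satisfies
\[
f(x)=u(x),\qquad\|f\|_2^2\le\int_a^bu^2,\qquad\q(f)=\frac1{B(a,x)}+\frac1{B(x,b)}\,,
\]
and \eqref{cond2} follows.

Conversely, assume \eqref{cond2}. It suffices to prove \eqref{agmon} for $f=uv\in\cD$ with $v(x)=1$. Let $(a,b)$ be the component of the set $\{|v|>1/2\}$ that contains~$x$. Then $\int_a^bu^2\le4\|f\|_2^2$. Moreover $1/4\le|v(x)-v(a)|^2\le B(a,x)\,\q(f)$ by \eqref{gsr}, and likewise $1/4\le B(x,b)\,\q(f)$. Hence \eqref{cond2} gives $|f(x)|^4=u(x)^4\le16c\,\q(f)\|f\|_2^2$.
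\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
The implication (b)$\Rightarrow$(a) is Theorem~\ref{transfer}(a).

(a)$\Rightarrow$(c). We have $\q\ge0$, so there is a positive solution $u$ with $B(1,\infty)=\infty$. Integrating (a) gives $G_\lambda^V\le cG_\lambda$ for all $\lambda\ge0$. Now \eqref{cond1} follows from \eqref{G0}, and \eqref{cond2} from Lemma~\ref{lem-agmon}.

(c)$\Rightarrow$(b). Let $t,x>0$ and $g:=G^V_{1/t}(\cdot,x)$. By \eqref{var} and Lemma~\ref{lem-agmon},
\[
\|g\|_2^2\le t\,G^V_{1/t}(x,x)\le Ct^{3/2}.
\]
By \eqref{G0}, \eqref{cond1} and symmetry we also have $0\le g\le G_0^V(\cdot,x)\le cx$. If $x\le\sqrt t$, Lemma~\ref{decay}(a) therefore gives $\|g\|_2^2\le Cx^2\sqrt t$. Since $(1+s)e^{-s}\le1$ for $s\ge0$, we conclude from \eqref{kg} that
\[
k_{2t}^V(x,x)=\|(H+1/t)e^{-tH}g\|_2^2\le t^{-2}\|g\|_2^2\le Ct^{-1/2}(1\wedge x^2/t).\qedhere
\]
\end{proof}

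\subsection{A Riccati equation and the two-sided estimate}\label{sec-riccati}

Let $u$ be a solution satisfying \eqref{bounded}. We normalize it so that $\sigma:=u^2$ satisfies $1\le\sigma\le\Lambda$ for some $\Lambda\ge1$. Then $\cQ=uH_0^1(0,\infty)$ by \eqref{gsr}. For $\kappa,z>0$ we define
\[
m_\kappa(z):=\frac1\kappa\min\Bigl\{\int_z^\infty\sigma\bigl(|w'|^2+\kappa^2|w|^2\bigr)\,;\ w\in H^1(z,\infty),\ w(z)=1\Bigr\}.
\]
For $\sigma=1$ the minimum equals $\kappa$, so in general $1\le m_\kappa\le\Lambda$. One may think of $m_\kappa$ as a nonlinear average of $\sigma$ over the length $1/\kappa$. The deviation of this average from $\sigma$ determines the size of the Green function.

\begin{prop}\label{riccati}
Let $\kappa>0$ and $m:=m_\kappa$. Then
\begin{equation}\label{ric}
m'=\kappa\,\frac{m+\sigma}{\sigma}\,(m-\sigma),
\end{equation}
and for $0<x\le y$ one has
\[
\Lambda^{-2}\le\frac{G_{\kappa^2}^V(x,y)}{G_{\kappa^2}(x,y)}\exp\left(\frac\kappa2\int_x^y\frac{(m-\sigma)^2}{m\sigma}\right)\le\Lambda^2 .
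\]
\end{prop}

\begin{proof}
Fix $x>0$. The function $v:=G^V_{\kappa^2}(\cdot,x)/u\in H_0^1(0,\infty)$ is positive and solves $(\sigma v')'=\kappa^2\sigma v$ on $(x,\infty)$. For $z>x$ the minimizer in the definition of $m(z)$ is therefore $v/v(z)$. Integration by parts shows that $m=-\sigma v'/(\kappa v)$ on $(x,\infty)$. Differentiating we obtain \eqref{ric}, as $x$ is arbitrary. From \eqref{ric} it follows that
\[
-\frac{v'}v=\frac{\kappa m}\sigma=\kappa+\frac{m'}{2m}+\frac\kappa2\,\frac{(m-\sigma)^2}{m\sigma}\qquad\text{on }(x,\infty).
\]
We integrate from $x$ to $y$ and use $G_{\kappa^2}(x,y)=G_{\kappa^2}(x,x)e^{-\kappa(y-x)}$. This gives
\[
\frac{G_{\kappa^2}^V(x,y)}{G_{\kappa^2}(x,y)}
=\frac{G_{\kappa^2}^V(x,x)}{G_{\kappa^2}(x,x)}\left(\frac{\sigma(y)\,m(x)}{\sigma(x)\,m(y)}\right)^{1/2}
\exp\left(-\frac\kappa2\int_x^y\frac{(m-\sigma)^2}{m\sigma}\right).
\]
The first factor on the right lies in $[\Lambda^{-1},\Lambda]$ by \eqref{var} and \eqref{gsr}. So does the second, by the bounds on $\sigma$ and~$m$.
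\end{proof}

\begin{lem}\label{lem-besov}
Condition \eqref{besov} holds if and only if\/ $\sup_{\kappa>0}\kappa\|m_\kappa-\sigma\|_2^2<\infty$.
\end{lem}

\begin{proof}
Put $\omega(s):=\|\sigma(\cdot+s)-\sigma\|_2$. In view of \eqref{bounded}, condition \eqref{besov} is equivalent to $\omega(s)^2\le Cs$ for all $s>0$. Write $m=m_\kappa$ and $p:=(m+\sigma)/\sigma$. Then $1\le p\le1+\Lambda$, and $m'=\kappa p(m-\sigma)$ by \eqref{ric}.

Assume that the supremum is finite. Given $s>0$, take $\kappa=1/s$. Then
\[
\omega(s)\le2\|m-\sigma\|_2+s\|m'\|_2\le(3+\Lambda)\|m-\sigma\|_2\le C\sqrt s .
\]

Conversely, assume $\omega(s)^2\le Cs$ for all $s>0$. Given $\kappa>0$, the average $\sigma_\kappa(z):=\kappa\int_0^{1/\kappa}\sigma(z+s)\,ds$ satisfies
\[
\|\sigma_\kappa-\sigma\|_2^2\le C/\kappa,\qquad\|\sigma_\kappa'\|_2^2=\kappa^2\omega(1/\kappa)^2\le C\kappa .
\]
For $\delta:=m-\sigma_\kappa$ we have $|\delta|\le\Lambda$ and $\delta'=\kappa p\delta+R$, where $R:=\kappa p(\sigma_\kappa-\sigma)-\sigma_\kappa'$ satisfies $\|R\|_2^2\le C\kappa$. Hence
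\[
(\delta^2)'\ge2\kappa\delta^2-2|\delta R|\ge\kappa\delta^2-R^2/\kappa .
\]
Integrating over compact subintervals of $(0,\infty)$ we obtain $\kappa\|\delta\|_2^2\le\Lambda^2+\|R\|_2^2/\kappa\le C$. Thus $\kappa\|m-\sigma\|_2^2\le2\kappa\|\delta\|_2^2+2\kappa\|\sigma_\kappa-\sigma\|_2^2\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Since $1\le m_\kappa\sigma\le\Lambda^2$, Proposition~\ref{riccati} and Lemma~\ref{lem-besov} show the following: if a solution $u$ satisfies \eqref{bounded}, then \eqref{besov} holds if and only if $G_\lambda^V(x,y)\asymp G_\lambda(x,y)$ uniformly in $\lambda,x,y>0$.

Assume \eqref{bounded} and \eqref{besov}. Then $u$ satisfies \eqref{cond1} and \eqref{cond2}, so \eqref{diag} holds by Theorem~\ref{thm-upper}. Theorem~\ref{transfer}(b) now yields $k_t^V\asymp k_t$.

Conversely, assume $k_t^V\asymp k_t$. Then $\q\ge0$, and $G_\lambda^V\asymp G_\lambda$ uniformly in $\lambda\ge0$. Choose a positive solution $u$ with $B(1,\infty)=\infty$. By \eqref{G0},
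\[
\frac{u(y)}{u(x)}=\frac{G_0^V(x,y)}{G_0^V(x,x)}\asymp1\qquad(0<x\le y).
\]
This is \eqref{bounded}, and \eqref{besov} follows from the first paragraph.
\end{proof}

\begin{exa}\label{examples}
In both examples $1\le u\le3$, and the potential $V:=u''/u$ is bounded and hence $T$-admissible.

(a) Let $u(x)=2+\sin\ln(1+x)$. Since $|u'(x)|\le1/x$, the integral in \eqref{besov} is at most $4s+\int_s^\infty s^2x^{-2}\,dx=5s$. So $k_t^V\asymp k_t$, although $\alpha_+=\alpha_-=\infty$.

(b) Let $u(x)=2+(1+x)^{-\gamma}\sin x$ with $\gamma\ge0$. Then $V$ oscillates with amplitude of order $x^{-\gamma}$ as $x\to\infty$. The upper bound $k_t^V\le Ck_t$ holds for every $\gamma\ge0$. If $\gamma>1/2$, then $u-2\in H^1(0,\infty)$, so the integral in \eqref{besov} is at most $C(1\wedge s^2)\le Cs$. If $\gamma\le1/2$, then this integral is infinite for $s=\pi$. Hence $k_t^V\asymp k_t$ if and only if $\gamma>1/2$.
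\end{exa}

\section{Optimal constants under the global Kato class condition}\label{sec-const}

In Subsection~\ref{sec-mono} we show that every term of the perturbation series, divided by $k_t$, is monotone in time, and we compute its limit. Theorem~\ref{thm-const} is deduced from this in Subsection~\ref{sec-proof-const}.

\subsection{Monotonicity of the perturbation series}\label{sec-mono}

Let $W\colon(0,\infty)\to[0,\infty)$ be measurable with $\alpha:=\int_0^\infty xW(x)\,dx<\infty$. We put $A:=\int_0^tW(X_s)\,ds$ and
\[
h_0(x):=x,\qquad h_{n+1}(x):=\int_0^\infty(x\wedge z)W(z)h_n(z)\,dz .
\]
By induction, $h_n(x)\le\alpha^nx$.

\begin{prop}\label{mono}
Let $n\ge0$ and $x,y>0$. Then $t\mapsto\E^t_{x,y}A^n$ is non-decreasing, and
\[
\lim_{t\to\infty}\frac{\E^t_{x,y}A^n}{n!}=\frac1{xy}\sum_{j=0}^nh_j(x)h_{n-j}(y).
\]
\end{prop}

\begin{proof}
(i) Let $K_n(t,x,y):=k_t(x,y)\,\E^t_{x,y}A^n/n!$. By the Markov property,
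\[
K_{n+1}(t,x,y)=\int_0^t\!\int_0^\infty k_s(x,z)W(z)K_n(t-s,z,y)\,dz\,ds .
\]
For $r\in\R$ we define
\[
w_0(r;x,y):=\tfrac12\ind_{(|x-y|,\,x+y)}(r),\quad
w_{n+1}(r;x,y):=\int_0^\infty W(z)\bigl(w_0(\cdot\,;x,z)*w_n(\cdot\,;z,y)\bigr)(r)\,dz .
\]
Here $w_0$ is the kernel of the free wave propagator. We claim that
\begin{equation}\label{wave}
K_n(t,x,y)=\int_0^\infty\eta_t(r)\,w_n(r;x,y)\,dr .
\end{equation}
For $n=0$ this is \eqref{free}. The induction step follows from Tonelli's theorem and the identity $\int_0^t\eta_s(r)\eta_{t-s}(r')\,ds=\eta_t(r+r')$, which is a consequence of \eqref{eta}.

(ii) Let $\Gamma_n(x,y):=\int w_n(r;x,y)\,dr$ and $M_n(x,y):=\int r\,w_n(r;x,y)\,dr$. Then $\Gamma_0(x,y)=x\wedge y$ and $M_0(x,y)=xy$. The function $\Gamma_n$ is the kernel of $(G_0W)^nG_0$, so by symmetry $\int zW(z)\Gamma_n(z,y)\,dz=h_{n+1}(y)$. Taking the first moment of the convolution we get
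\[
M_{n+1}(x,y)=x\,h_{n+1}(y)+\int_0^\infty(x\wedge z)W(z)M_n(z,y)\,dz .
\]
By induction, $M_n(x,y)=\sum_{j=0}^nh_j(x)h_{n-j}(y)<\infty$. Since $2\sqrt\pi\,t^{3/2}\eta_t(r)\uparrow r$ as $t\to\infty$, formula \eqref{wave} shows that $K_n$ is finite and that $K_n/K_0\to M_n/M_0$. This is the asserted limit.

(iii) By induction and the triangle inequality, $w_n(r;x,y)=0$ for $r\le|x-y|$. Furthermore,
\[
\bigl(w_0(\cdot\,;x,z)*w_n(\cdot\,;z,y)\bigr)(r)=\frac12\int_{r-x-z}^{r-|x-z|}w_n(s;z,y)\,ds .
\]
If $r<x+y$, then the lower limit is less than $|y-z|$ and can be replaced by $-\infty$. Hence $w_n(\cdot\,;x,y)$ is non-decreasing on $(-\infty,x+y)$, for every~$n$. Omitting $x,y$ from the notation, we conclude that
\[
w_n(r)w_0(r')\ge w_n(r')w_0(r)\qquad(r'<r).
\]
For $s<t$ the quotient $\eta_t(r)/\eta_s(r)$ is increasing in~$r$. By \eqref{wave}, the difference $K_n(t)K_0(s)-K_n(s)K_0(t)$ equals
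\[
\iint_{0<r'<r}\bigl(w_n(r)w_0(r')-w_n(r')w_0(r)\bigr)\bigl(\eta_t(r)\eta_s(r')-\eta_t(r')\eta_s(r)\bigr)\,dr\,dr'\ge0 .
\]
Thus $K_n/K_0$ is non-decreasing in~$t$.
\end{proof}

Summing over $n$ and using \eqref{FK}, we obtain the exact bound for each pair of points.

\begin{cor}\label{exact}
Let $h:=\sum_{n=0}^\infty h_n$, with values in $(0,\infty]$. Then
\[
\frac{k_t^{-W}(x,y)}{k_t(x,y)}\ \uparrow\ \frac{h(x)h(y)}{xy}\qquad(t\to\infty).
\]
\end{cor}

\subsection{Consequences for potentials with finite first moment}\label{sec-proof-const}

\begin{proof}[Proof of Theorem~\ref{thm-const}]
(i) We start with the upper bounds. Let $W:=V^-$, so that $k_t^V\le k_t^{-W}$. If $\alpha_-<1$, then $h(x)\le x/(1-\alpha_-)$, and Corollary~\ref{exact} gives the upper bound in (a). If $\alpha_-=1$, then $d\nu(z):=zW(z)\,dz$ is a probability measure without atoms. Therefore
\[
\theta:=\int_0^\infty Wh_1=\iint\frac{z\wedge z'}{z}\,d\nu(z)\,d\nu(z')<1 .
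\]
Since $h_1\le h_0$ and $h_2\le\theta h_0$, we obtain $h\le2h_0/(1-\theta)$. This proves the first assertion of (b).

(ii) For $\alpha,\varepsilon>0$ let $W(x):=\frac{\alpha}{\varepsilon x}\ind_{(1,1+\varepsilon)}(x)$ and $V:=-W$. Then $\alpha_-=\alpha$. For $0<x\le1+\varepsilon$ and $z\ge1$ we have $x\wedge z\ge x/(1+\varepsilon)$. By induction, $h_n(x)\ge(\frac\alpha{1+\varepsilon})^nx$ for these~$x$. Corollary~\ref{exact} yields
\[
\lim_{t\to\infty}\frac{k_t^V(1,1)}{k_t(1,1)}\ge\left(\sum_{n=0}^\infty\Bigl(\frac\alpha{1+\varepsilon}\Bigr)^n\right)^2 .
\]
For $\alpha<1$ the right-hand side tends to $(1-\alpha)^{-2}$ as $\varepsilon\to0$. For $\alpha>1$ it is infinite if $\varepsilon$ is small. This proves the optimality of the upper bound and the second assertion of (b).

(iii) For the lower bound we may assume $\alpha_+<\infty$. Let $W:=V^+$. Proposition~\ref{mono} gives $\E^t_{x,y}A\le h_1(x)/x+h_1(y)/y\le2\alpha_+$. As in \cite{Zha03,BDS19} we apply Jensen's inequality in \eqref{FK}, which gives
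\[
k_t^V(x,y)/k_t(x,y)\ge\E^t_{x,y}e^{-A}\ge e^{-2\alpha_+}.
\]

(iv) For $\alpha,L>0$ let $V(x):=W(x):=\frac{\alpha}{Lx^2}\ind_{(1,e^L)}(x)$. Then $\alpha_+=\alpha$ and $h_1(1)=\alpha$. The substitution $z=e^{Ls}$ shows that
\[
h_2(1)=\int_0^\infty Wh_1=\alpha^2\int_0^1\!\int_0^1\bigl(1\wedge e^{L(s'-s)}\bigr)\,ds\,ds'\le\alpha^2\Bigl(\frac12+\frac1L\Bigr).
\]
By Proposition~\ref{mono}, as $t\to\infty$,
\[
\E^t_{1,1}A\to2\alpha,\qquad\E^t_{1,1}A^2\to4h_2(1)+2\alpha^2\le4\alpha^2+4\alpha^2/L .
\]
So the limit of the variance of $A$ is at most $4\alpha^2/L$. As $s\mapsto e^{-s}$ has Lipschitz constant $1$ on $[0,\infty)$, it follows that
\[
\limsup_{t\to\infty}\frac{k_t^V(1,1)}{k_t(1,1)}=\limsup_{t\to\infty}\E^t_{1,1}e^{-A}\le e^{-2\alpha}+\frac{2\alpha}{\sqrt L}\,.
\]
Letting $L\to\infty$ we see that the lower bound is optimal.
\end{proof}

We end with the form that our criteria take if the first moment of $V$ is finite but of arbitrary size. In this case the Volterra equation
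\[
u(x)=1+\int_x^\infty(z-x)V(z)u(z)\,dz
\]
has a unique bounded continuous solution on $[0,\infty)$, the Jost solution at zero energy. It satisfies $u''=Vu$ and $u(x)\to1$ as $x\to\infty$.

\begin{cor}
Let $\int_0^\infty x|V(x)|\,dx<\infty$. Then the following are equivalent.

\rma $k_t^V(x,y)\le Ck_t(x,y)$ for all $t,x,y>0$.

\rmb $k_t^V(x,y)\asymp k_t(x,y)$ uniformly in $t,x,y>0$.

\rmc The Jost solution $u$ has no zero in $[0,\infty)$.
\end{cor}

\begin{proof}
The lower bound in Theorem~\ref{thm-const}(a) shows that (a) and (b) are equivalent.

If (b) holds, then Theorem~\ref{thm-two} provides a solution satisfying \eqref{bounded}. Every bounded solution is a multiple of this one, so (c) follows.

If (c) holds, then $u$ satisfies \eqref{bounded}. From $u'(x)=-\int_x^\infty Vu$ we obtain $\|u'\|_1\le\|u\|_\infty\int_0^\infty x|V(x)|\,dx<\infty$. Hence the integral in \eqref{besov} is at most $2s\|u\|_\infty\|u'\|_1$, and Theorem~\ref{thm-two} gives (b).
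\end{proof}

\end{document}
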